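\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,tikz-cd}
\usepackage[top=3.5cm, bottom=3cm, left=3.3cm, right=3.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypotheses}{Hypotheses}
\newtheorem*{disclaimer}{Disclaimer}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
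\newcommand{\level}{\operatorname{level}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}
\newcommand{\Ninf}{\mathbb{N}\cup\{\infty\}}

\title[Descending strong generation by extending levels]
{Descending strong generation \\ by extending levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Deyn, Lank and
Manali Rahul on Zariski descent of strong and classical generation. The idea
is to extend the level function from small objects to large ones. A single
argument then handles perfect, bounded coherent and singularity categories.
It needs no assumption on the intersection of the two opens and no uniform
form of compact boundedness. As an application we recover their result on
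algebraic stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this note is to simplify the proof that \emph{strong
generation} can be checked \emph{Zariski locally}. The general statement is
the main result of De Deyn, Lank and Manali Rahul \cite[Theorem~5.8]{DLM25}.
It concerns a presheaf of triangulated categories and an abstract cover
$X=U\cup V$, and it applies to compact objects, to bounded coherent objects,
and to the quotient of the latter by the former. We prove it in full, under
fewer hypotheses, as Theorem~\ref{thm:main}. Since the statement takes some
vocabulary, we record here only its meaning for schemes.

\begin{introcor}[Corollary~\ref{cor:schemes}]
Let $X=U\cup V$ be an open cover of a separated Noetherian scheme, and let
$\mathcal S$ be one of $\Perf$, $\Dcoh$ and $\Dsg=\Dcoh/\Perf$. The category
$\mathcal S(X)$ has a strong (resp.\ classical) generator exactly when
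$\mathcal S(U)$ and $\mathcal S(V)$ do.
\end{introcor}

The method is not tied to open covers. In \S\ref{sec:variation} it yields the
following slight extension of \cite[Theorem~6.9]{DLM25}.

\begin{introthm}[Theorem~\ref{thm:stacks}]
Let $\mathcal X$ be a Noetherian concentrated algebraic stack with finite
diagonal, and let $U\to\mathcal X$ be a faithfully flat morphism of finite
type from a separated scheme. If $\Dcoh(U)$ has a strong (resp.\ classical)
generator, then so does $\Dcoh(\mathcal X)$.
\end{introthm}

Here is the idea of the proof of Theorem~\ref{thm:main}. We want to bound the
level function on the small category attached to $X$. The obstacle is that
pushforwards from $U$ and $V$ are large objects, on which this function is
not defined. So we extend it: a large object gets level at most $n$ if every
morphism to it from a small object factors through a small object of level at
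most $n$. The extension is still subadditive on triangles
(Lemma~\ref{lem:extend}), and its values on pushforwards can be estimated in
two steps.
\begin{itemize}
\item Composing it with the pushforward $i_\ast$ along $i\colon U\to X$ gives
a subadditive function on the small category attached to $U$. Such a function
is bounded once it is finite on a strong generator.
\item Every morphism $A\to i_\ast M$ factors through $i_\ast i^\ast A$. Hence
the same bound holds when $M$ is large.
\end{itemize}
The same applies to $V$. Every object on $X$ is an extension of a pushforward
from $U$ by a pushforward from $V$, and the theorem follows.

The proof in \cite{DLM25}, which abstracts arguments from
\cite{Nee21,Aok21,Lan24,DLM24}, is to our knowledge the only earlier one in
this generality. It has three ingredients: Mayer--Vietoris triangles; three
lemmas that lift generation from a Verdier quotient, turning $n$ steps into
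$6n-3$; and a comparison of generation with and without infinite coproducts,
quoted from \cite[Lemma~2.14]{DLM24} and proved by tracking the range of
shifts through iterated cones. We use no Mayer--Vietoris triangle, we lift
nothing from the quotient, and we handle shifts only inside a single
coproduct. Two hypotheses disappear as a result. Nothing is assumed about
$U\cap V$, and the singularity category requires only compact boundedness
instead of \emph{strong} compact boundedness.

Some of our tools are old. The proof of Lemma~\ref{lem:extend} is the
factorization argument of Bondal--Van den Bergh \cite[\S2.2]{BVdB03}, Rouquier
\cite[\S3]{Rou08} and Neeman \cite[\S1]{Nee21}. Cutting off a coproduct by
means of a $t$-structure, as in Proposition~\ref{prop:coproducts}, comes from
\cite[\S2]{Nee21} and \cite[Lemma~2.26]{BCMPZ24}. An analogous extension to
large objects exists for rank functions, see \cite[\S4]{Bre26}. Our
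contribution is to run these arguments for an arbitrary subadditive function,
which may in particular vanish on all compact objects, and to combine this
with the two steps above.

The layout is as follows. Notation and subadditive functions are in
\S\ref{sec:prelim}, and presheaves are in \S\ref{sec:presheaves}. The
extension is constructed in \S\ref{sec:bounded}, and the theorem is proved in
\S\ref{sec:zariski}. Flat covers and stacks are the subject of
\S\ref{sec:variation}.

\begin{disclaimer}
The proof of Theorem~\ref{thm:main} uses only basic facts on triangulated
categories. To apply it in geometry one must verify its hypotheses. For this
we quote, as \cite{DLM25} does, the boundedness theorems of Neeman and Aoki.
\end{disclaimer}

\section{Triangular preliminaries}\label{sec:prelim}

Let $\mathsf T$ be a triangulated category. Subcategories are strictly full,
and `triangle' means distinguished triangle. For a class of objects
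$\mathsf S$, let $\gen{\mathsf S}_0$ consist of the zero objects and let
$\gen{\mathsf S}_1$ consist of the direct summands of finite coproducts of
shifts of objects of $\mathsf S$. For $n>1$, let $\gen{\mathsf S}_n$ consist
of the direct summands of cones of morphisms from $\gen{\mathsf S}_{n-1}$ to
$\gen{\mathsf S}_1$. The union $\gen{\mathsf S}=\gen{\mathsf S}_\infty$ is the
thick subcategory generated by $\mathsf S$. If $\mathsf T$ has coproducts,
allowing arbitrary coproducts in the first step defines $\Gen{\mathsf S}_n$.
A coproduct of triangles is a triangle, so these classes are closed under
coproducts and agree with those of \cite[\S2]{DLM25}. An object $G$ is a
\textbf{strong generator} if $\mathsf T=\gen G_n$ for some finite $n$, and a
\textbf{classical generator} if this holds for $n=\infty$.

When $\mathsf T$ has coproducts, $\mathsf T^c$ denotes its compact objects.
Given also a $t$-structure, $\mathsf T^+$ and $\mathsf T^b$ denote the bounded
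below and the bounded objects. Finally, $\mathsf T^b_c$ consists of those
$A\in\mathsf T^b$ which, for every $n>0$, fit in a triangle
$D\to A\to F\to D[1]$ with $D\in\mathsf T^c$ and $F\in\mathsf T^{\le -n}$.

We now name the properties of level that we need. Throughout,
$0\cdot\infty=0$.

\begin{definition}
A \textbf{gauge} on $\mathsf T$ is a function $\ell$ from its objects to
$\Ninf$ such that
\[
\ell(0)=0,\qquad \ell(A[1])=\ell(A),\qquad
\ell(A\oplus B)=\max\{\ell(A),\ell(B)\},
\]
and $\ell(B)\le\ell(A)+\ell(C)$ for every triangle $A\to B\to C\to A[1]$.
\end{definition}

This notion is self-dual, and a gauge composed with an exact functor is a
gauge. Rotating triangles shows that $\ell(A)=\ell(B)$ whenever some morphism
$A\to B$ has a cone on which $\ell$ vanishes.

\begin{example}
Every object $H$ gives two gauges. The first is
$\level^H(A)=\inf\{n\mid A\in\gen H_n\}$, see \cite[Lemma~2.4]{ABIM10}. The
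second, $\chi^H$, equals $0$ on $\gen H$ and $\infty$ elsewhere.
\end{example}

\begin{lemma}\label{lem:gauge}
Let $\ell$ be a gauge on $\mathsf T$.
\begin{enumerate}
\item If $\ell\le c$ on $\mathsf S$, then $\ell\le nc$ on $\gen{\mathsf S}_n$
for all $n\in\Ninf$.
\item If $\ell$ vanishes on a thick subcategory $\mathsf K$, then it is a
gauge on $\mathsf T/\mathsf K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $n$. For (2), an isomorphism in
$\mathsf T/\mathsf K$ is a roof of two morphisms with cones in $\mathsf K$, so
it preserves $\ell$. Every triangle in $\mathsf T/\mathsf K$ is isomorphic to
the image of one in $\mathsf T$, so the axioms are inherited.
\end{proof}

\section{Presheaves and squares}\label{sec:presheaves}

We use the framework of \cite[\S3]{DLM25}, which is adapted from
\cite[\S5]{HR17}. A \textbf{presheaf of triangulated categories} on a category
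$\mathcal C$ is a $2$-functor $\mathcal T$ from $\mathcal C^{\mathrm{op}}$ to
triangulated categories. Thus each $f\colon Y\to X$ has an exact pullback
$f^\ast\colon\mathcal T(X)\to\mathcal T(Y)$. We assume that every $f^\ast$ has
a right adjoint $f_\ast$, which is then exact as well.

\begin{definition}
A morphism $i\colon U\to X$ is \textbf{preflat} if, for each Cartesian square
\begin{equation}\label{eq:square}
\begin{tikzcd}
W \arrow[r,"v"] \arrow[d,"u"'] & V \arrow[d,"j"] \\
U \arrow[r,"i"'] & X\rlap{ ,}
\end{tikzcd}
\end{equation}
the base change morphism $i^\ast j_\ast\to u_\ast v^\ast$ is invertible. It is
\textbf{flat} if moreover its base changes are preflat. A Cartesian square
\eqref{eq:square} is a \textbf{Zariski square} if $i$ and $j$ are flat
monomorphisms and $\ker i^\ast\cap\ker j^\ast=0$.
\end{definition}

The following standard observation (compare \cite[\S5]{HR17} and \cite{BF07})
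is all we need from such squares.

\begin{lemma}\label{lem:square}
Let \eqref{eq:square} be a Zariski square and let $E\in\mathcal T(X)$.
Complete the unit to a triangle $F\to E\to i_\ast i^\ast E\to F[1]$. Then
$F\cong j_\ast j^\ast F$.
\end{lemma}

\begin{proof}
The base change of the monomorphism $i$ along itself is the identity of $U$.
Preflatness therefore says that the counit $i^\ast i_\ast\to1$ is invertible,
and so $i^\ast$ inverts the unit $1\to i_\ast i^\ast$. Thus $i^\ast F=0$. In
the same way $j^\ast$ inverts the unit $\eta\colon F\to j_\ast j^\ast F$. So
does $i^\ast$, because
$i^\ast j_\ast j^\ast F\cong u_\ast v^\ast j^\ast F\cong
u_\ast u^\ast i^\ast F=0$. The cone of $\eta$ lies in both kernels, hence is
zero.
\end{proof}

\section{Boundedness and gauges}\label{sec:bounded}

The hypotheses of the theorem control pushforwards in the following sense.

\begin{definition}[{\cite[Definition~4.1]{DLM25}}]
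Let $\Phi\colon\mathsf S\to\mathsf T$ be an exact functor between triangulated
categories with coproducts. It is \textbf{compactly bounded} if for every
$G\in\mathsf S^c$ there are $H\in\mathsf T^c$ and $m\in\mathbb N$ with
$\Phi(G)\in\Gen H_m$. In the presence of $t$-structures, it is
\textbf{coherently bounded} if the same holds with $\mathsf S^b_c$ and
$\mathsf T^b_c$ in place of $\mathsf S^c$ and $\mathsf T^c$.
\end{definition}

To exploit these conditions we have to evaluate gauges on $\Gen H_m$. The next
lemma makes this possible.

\begin{lemma}\label{lem:extend}
Let $\mathsf A$ be a triangulated subcategory of $\mathsf B$ and let $\ell$ be
a gauge on $\mathsf A$. For $M\in\mathsf B$, let $\bar\ell(M)$ be the least
$n\in\Ninf$ such that every morphism $A\to M$ with $A\in\mathsf A$ factors
through some $A'\in\mathsf A$ with $\ell(A')\le n$. Then $\bar\ell$ is a gauge
on $\mathsf B$ extending $\ell$.
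\end{lemma}

\begin{proof}
Let $M\in\mathsf A$. Clearly $\bar\ell(M)\le\ell(M)$. If the identity of $M$
factors through $A'$, then $M$ is a direct summand of $A'$, which gives the
opposite inequality. The axioms on shifts and direct sums are immediate.

Let $L\to M\to N\to L[1]$ be a triangle and let $\phi\colon A\to M$ be a
morphism with $A\in\mathsf A$. Factor $A\to N$ through some $P\in\mathsf A$
with $\ell(P)\le\bar\ell(N)$, and form a triangle $A_1\to A\to P\to A_1[1]$.
The composite $A_1\to M$ lifts to $L$. Hence it factors through some
$Q\in\mathsf A$ with $\ell(Q)\le\bar\ell(L)$. Form a triangle
$A_2\to A_1\to Q\to A_2[1]$. The composite $A_2\to A\to M$ is zero, so $\phi$
factors through the cone $C\in\mathsf A$ of $A_2\to A$. The octahedral axiom
gives a triangle $Q\to C\to P\to Q[1]$, whence
$\ell(C)\le\bar\ell(L)+\bar\ell(N)$.
\end{proof}

From now on we write $\ell$ for $\bar\ell$.

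\begin{proposition}\label{prop:coproducts}
Let $\mathsf T$ be a triangulated category with coproducts. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(\mathsf A,\mathsf B)=(\mathsf T^c,\mathsf T)$, or
\item $(\mathsf A,\mathsf B)=(\mathsf T^b_c,\mathsf T^+)$ for a $t$-structure
such that $\mathsf T^b_c$ is thick and $\mathsf T^{\ge0}$ is closed under
coproducts.
\end{enumerate}
Let $\ell$ be a gauge on $\mathsf A$, extended to $\mathsf B$ by
Lemma~\ref{lem:extend}. Then $\ell\le m\,\ell(H)$ on $\mathsf B\cap\Gen H_m$
for all $H\in\mathsf A$ and $m\in\mathbb N$.
\end{proposition}

\begin{proof}
Extend $\ell$ once more, from $\mathsf B$ to $\mathsf T$, by applying
Lemma~\ref{lem:extend} to the opposite categories. Thus $\ell(M)\le n$ if
every morphism from $M$ to an object of $\mathsf B$ factors through some
$B'\in\mathsf B$ with $\ell(B')\le n$. By Lemma~\ref{lem:gauge}(1), it
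suffices to prove $\ell(M)\le\ell(H)$ for a coproduct
$M=\bigoplus_\alpha H[n_\alpha]$. In case (i) this holds because a morphism
from a compact object to $M$ factors through a finite subcoproduct.

In case (ii), put $M_r=\bigoplus_{n_\alpha\le r}H[n_\alpha]$. This lies in
$\mathsf T^+$, since $H$ does and $\mathsf T^{\ge0}$ is closed under
coproducts. For $B\in\mathsf T^+$ we have $\Hom(H[n],B)=0$ when $n\gg0$, so
every morphism $M\to B$ factors through some $M_r$. It is therefore enough to
prove $\ell(M_r)\le\ell(H)$.

Say $M_r\in\mathsf T^{\ge s}$, and let $A\to M_r$ be a morphism with
$A\in\mathsf T^b_c$. Choose a triangle $D\to A\to F\to D[1]$ with $D$ compact
and $F\in\mathsf T^{\le s-1}$. Write $M_r=M'\oplus M''$, where $M'$ is a
finite subcoproduct through which $D\to M_r$ factors. The component $A\to M''$
vanishes on $D$, so it factors through $F$. It is zero because
$M''\in\mathsf T^{\ge s}$. Hence $A\to M_r$ factors through $M'$, and
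$\ell(M')\le\ell(H)$.
\end{proof}

\section{Descent along Zariski squares}\label{sec:zariski}

We first recall the conditions that \cite[\S5]{DLM25} imposes on a presheaf
$\mathcal T$.

\begin{hypotheses}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every $\mathcal T(Y)$ is compactly generated, and pullbacks preserve
coproducts and compact objects. (Right adjoints then exist by Brown
representability.)
\item Condition (a) holds, every $\mathcal T(Y)$ carries a $t$-structure for
which $\mathcal T^b_c(Y)$ is thick, and pullbacks are $t$-exact.
\item Condition (b) holds, and $\mathcal T^c(Y)\subseteq\mathcal T^b(Y)$ for
every $Y$.
\end{enumerate}
A morphism $f\colon Y\to Z$ satisfies (d) if every object of $\mathcal T^c(Y)$
is a direct summand of the pullback of an object of $\mathcal T^c(Z)$, and
likewise for $\mathcal T^b_c$ when $t$-structures are given.
\end{hypotheses}

The theorem has three cases, which we treat together.

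\begin{setup}\label{setup}
Fix an object $X$ of $\mathcal C$ and one row of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|ccc|l}
 & $\mathcal T$ satisfies & $\mathcal S$ & $\mathcal A$ & $\mathcal K$ &
$\mathcal B$ & $f$ is \textbf{bounded} if $f_\ast$ is\\ \hline
(1) & (a) & $\mathcal T^c$ & $\mathcal T^c$ & $0$ & $\mathcal T$ &
compactly bounded\\
(2) & (b) & $\mathcal T^b_c$ & $\mathcal T^b_c$ & $0$ & $\mathcal T^+$ &
coherently bounded\\
(3) & (c) & $\mathcal T^b_c/\mathcal T^c$ & $\mathcal T^b_c$ & $\mathcal T^c$ &
$\mathcal T^+$ & both of the above
\end{tabular}
\end{center}
In rows (2) and (3), assume that $\mathcal T^{\ge0}(X)$ is closed under
coproducts.
\end{setup}

In each row $\mathcal K\subseteq\mathcal A\subseteq\mathcal B$ and
$\mathcal S=\mathcal A/\mathcal K$. Pullbacks preserve $\mathcal K$,
$\mathcal A$ and $\mathcal B$, as they preserve compact objects and, in rows
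(2) and (3), are $t$-exact. Pushforwards preserve $\mathcal B$, as the right
adjoint of a $t$-exact functor preserves $\mathcal T^{\ge0}$. We view a gauge
on $\mathcal S(X)$ as a gauge on $\mathcal A(X)$ that vanishes on
$\mathcal K(X)$, and we extend it to $\mathcal B(X)$ by
Lemma~\ref{lem:extend}.

\begin{proposition}\label{prop:push}
In Setup~\ref{setup}, let $f\colon Y\to X$ be bounded and suppose that
$\mathcal S(Y)=\gen G_n$ with $n\in\Ninf$. Choose $H\in\mathcal A(X)$ and
$m\in\mathbb N$ with $f_\ast G\in\Gen H_m$. Then every gauge $\ell$ on
$\mathcal S(X)$ satisfies
\[
\ell(f_\ast M)\le nm\,\ell(H)\qquad\text{for all }M\in\mathcal B(Y).
\]
\end{proposition}

\begin{proof}
Consider the gauge $\ell\circ f_\ast$ on $\mathcal A(Y)$. By
Proposition~\ref{prop:coproducts}, its value on $G$ is at most $m\,\ell(H)$.
It also vanishes on $\mathcal K(Y)$. Indeed, in row (3) the pushforward of a
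compact object lies in some $\Gen C_{m'}$ with $C$ compact. Since $\ell(C)=0$,
Proposition~\ref{prop:coproducts} applies again. By Lemma~\ref{lem:gauge},
$\ell\circ f_\ast$ is a gauge on $\mathcal S(Y)$ and is at most $nm\,\ell(H)$.
This settles the case $M\in\mathcal A(Y)$.

Now let $M\in\mathcal B(Y)$. A morphism $A\to f_\ast M$ with
$A\in\mathcal A(X)$ factors through the unit $A\to f_\ast f^\ast A$. As
$f^\ast A\in\mathcal A(Y)$, the first case shows that this unit factors
through some $A'\in\mathcal A(X)$ with $\ell(A')\le nm\,\ell(H)$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
In Setup~\ref{setup}, let \eqref{eq:square} be a Zariski square with $i$ and
$j$ bounded. If $\mathcal S(U)$ and $\mathcal S(V)$ have strong (resp.\
classical) generators, then so does $\mathcal S(X)$.

If the morphisms of the square satisfy \textup{(d)}, then the converse holds
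too, and these equivalent conditions imply that $\mathcal S(W)$ has a strong
(resp.\ classical) generator.
\end{theorem}

\begin{proof}
Write $\mathcal S(U)=\gen{G_U}_n$ and $\mathcal S(V)=\gen{G_V}_n$, with $n$
finite (resp.\ $n=\infty$). By boundedness, and after taking a direct sum,
there are $H\in\mathcal A(X)$ and $m\in\mathbb N$ such that $i_\ast G_U$ and
$j_\ast G_V$ lie in $\Gen H_m$. For $E\in\mathcal A(X)$,
Lemma~\ref{lem:square} gives a triangle
\[
j_\ast j^\ast F\to E\to i_\ast i^\ast E\to j_\ast j^\ast F[1].
\]
Here $F$ lies in $\mathcal B(X)$, because $E$ and $i_\ast i^\ast E$ do. By
Proposition~\ref{prop:push}, every gauge $\ell$ on $\mathcal S(X)$ satisfies
\[
\ell(E)\le\ell(j_\ast j^\ast F)+\ell(i_\ast i^\ast E)\le 2nm\,\ell(H).
\]
If $n$ is finite, take $\ell=\level^H$ to get $\mathcal S(X)=\gen H_{2nm}$. If
$n=\infty$, take $\ell=\chi^H$ to get $\mathcal S(X)=\gen H$.

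If $f\colon Y\to Z$ satisfies (d), then every object of $\mathcal S(Y)$ is a
direct summand of a pullback from $\mathcal S(Z)$. So $\mathcal S(Z)=\gen G_n$
implies $\mathcal S(Y)=\gen{f^\ast G}_n$. Applying this to $i$, $j$ and $u$
gives the remaining assertions.
\end{proof}

\begin{remark}
Rows (1)--(3) are the three cases of \cite[Theorem~5.8]{DLM25}. That theorem
makes three further assumptions: $\mathcal S(W)$ has a generator of the same
kind; $W\to X$ is bounded; and, for strong generators in row (3), the integer
$m$ in the definition of compact boundedness can be chosen independently of
the compact object. Theorem~\ref{thm:main} therefore contains it.
\end{remark}

\begin{corollary}[\cite{DLM25}]\label{cor:schemes}
Let $X=U\cup V$ be an open cover of a separated Noetherian scheme, and let
$\mathcal S$ be one of $\Perf$, $\Dcoh$ and $\Dsg$. The category
$\mathcal S(X)$ has a strong (resp.\ classical) generator exactly when
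$\mathcal S(U)$ and $\mathcal S(V)$ do.
\end{corollary}

\begin{proof}
Take $\mathcal T=\Dqc$, with its standard $t$-structure, on the open subsets
of $X$. It satisfies (c), with $\mathcal T^c=\Perf$ and
$\mathcal T^b_c=\Dcoh$, see \cite{Nee96,LN07}. The cover gives a Zariski
square, and $\Dqc^{\ge0}(X)$ is closed under coproducts. Open immersions of
separated Noetherian schemes are compactly bounded \cite[Theorem~6.2]{Nee21}
and coherently bounded \cite[\S3]{Aok21}. They satisfy (d) by
\cite[Theorem~2.1]{Nee96} and \cite[Theorem~4.4]{ELS20}. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{A variation: flat covers and stacks}\label{sec:variation}

Proposition~\ref{prop:push} does not require $f$ to be a monomorphism, so it
applies to other kinds of covers.

\begin{proposition}\label{prop:cover}
In Setup~\ref{setup}, let $f\colon Y\to X$ be bounded and suppose that
$\mathcal A(X)\subseteq\gen{f_\ast\mathcal B(Y)}_r$ for some $r\in\mathbb N$.
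If $\mathcal S(Y)$ has a strong (resp.\ classical) generator, then so does
$\mathcal S(X)$.
\end{proposition}

\begin{proof}
In the notation of Proposition~\ref{prop:push}, Lemma~\ref{lem:gauge}(1) gives
$\ell\le rnm\,\ell(H)$ on $\mathcal S(X)$. Take $\ell=\level^H$ (resp.\
$\ell=\chi^H$).
\end{proof}

For derived categories of stacks, and for the term \emph{concentrated}, we
follow \cite{HR17}. All functors below are derived.

\begin{theorem}\label{thm:stacks}
Let $\mathcal X$ be a Noetherian concentrated algebraic stack with finite
diagonal, and let $f\colon U\to\mathcal X$ be a faithfully flat morphism of
finite type from a separated scheme. If $\Dcoh(U)$ has a strong (resp.\
classical) generator, then so does $\Dcoh(\mathcal X)$.
\end{theorem}

\begin{proof}
Regard $\Dqc$ as a presheaf on the category $\{U\to\mathcal X\}$. The category
$\Dqc(\mathcal X)$ is compactly generated, and its compact objects are the
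perfect complexes \cite[Theorem~A and Remark~4.6]{HR17}. Approximation by
compact complexes \cite[Theorem~A]{HLLP25} gives $\mathcal T^b_c=\Dcoh$. As
$f$ is flat, we are in row (2) of Setup~\ref{setup}. We verify the two
conditions of Proposition~\ref{prop:cover}.

For boundedness we argue as in \cite[Lemma~6.8]{DLM25}. There is a finite
surjection $g\colon Z\to\mathcal X$ from a scheme \cite[Theorem~B]{Ryd15}, and
$Z$ is separated and Noetherian. Let $h\colon U'\to U$ and $f'\colon U'\to Z$
be the projections from $U'=U\times_{\mathcal X}Z$. Since $h$ is finite and
surjective, $h_\ast\Dcoh(U')$ generates $\Dcoh(U)$ as a thick subcategory
\cite[\S6]{HLLP25}. So each $E\in\Dcoh(U)$ lies in $\gen{h_\ast E'}_a$ for
some $E'\in\Dcoh(U')$ and $a\in\mathbb N$. Finite type morphisms of separated
Noetherian schemes are coherently bounded \cite[\S3]{Aok21}, so
$f'_\ast E'\in\Gen H_m$ for some $H\in\Dcoh(Z)$ and $m\in\mathbb N$. As
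$g_\ast$ preserves coproducts, $f_\ast E\in\Gen{g_\ast H}_{am}$, and
$g_\ast H$ lies in $\Dcoh(\mathcal X)$.

For the second condition we argue as in \cite[\S4]{Aok21}. Form a triangle
\[
J\xrightarrow{\ \xi\ }\mathcal O_{\mathcal X}\to f_\ast\mathcal O_U\to J[1].
\]
A faithfully flat morphism of finite type to a Noetherian concentrated stack
is descendable \cite[Theorem~7.1]{Hal22}, \cite[Theorem~D]{HLLP25}.
Equivalently, $\xi^{\otimes r}=0$ for some $r$, see \cite[\S3]{Mat16}. Given
$E\in\Dcoh(\mathcal X)$, put $E_s=J^{\otimes s}\otimes E$. The projection
formula gives triangles
\[
E_{s+1}\to E_s\to f_\ast f^\ast E_s\to E_{s+1}[1],
\]
so every $E_s$ is bounded below by induction. The cone of $E_r\to E_0=E$ thus
lies in $\gen{f_\ast\Dqc^+(U)}_r$. This morphism is zero, so $E$ is a direct
summand of its cone.
\end{proof}

\begin{remark}
In \cite[Theorem~6.9]{DLM25} the stack $\mathcal X$ is separated, and $f$ is
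in addition separated and quasi-finite. Then $U$ is separated. The diagonal of
$\mathcal X$ is proper, and it is quasi-finite by \cite[Tag~06MF]{Stacks}, so
it is finite. That result is therefore a case of Theorem~\ref{thm:stacks}.
\end{remark}

\end{document}
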